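\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[ruled]{algorithm2e}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\mathsc}[1]{\text{\normalfont\scshape #1}}
\newcommand{\opt}{\mathsc{Opt}}
\newcommand{\cs}{\mathsc{CS}}
\newcommand{\lift}{\mathsc{Lift}}
\newcommand{\flr}{\mathsc{Floor}}
\newcommand{\reveal}{\mathsc{Reveal}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An Information Intermediary Reaches Its Limit\\ with I.I.D.\ Buyers: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
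\maketitle

\begin{abstract}
An intermediary who knows the buyers' values in a single-item auction publishes a signal, and the seller responds with a revenue-maximizing auction. The benchmark for consumer surplus is the maximum welfare minus the seller's revenue without a signal. Alijani, Banerjee, Munagala, and Wang proved that for i.i.d.\ regular buyers, a polynomial-time signaling scheme secures a constant fraction of this benchmark.

We give a short, self-contained proof of their theorem. The intermediary signals about each buyer independently, so as to raise negative virtual values to zero and leave the others unchanged. This attains the benchmark exactly if the seller resolves ties in favor of the buyers. A perturbation attains a $1-\eps$ fraction however ties are resolved. The method also removes the regularity assumption and improves the known bound for non-identical buyers.
\end{abstract}

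\section{Introduction}
A seller who maximizes revenue will sometimes keep an item that a buyer wants. With $n$ i.i.d.\ regular buyers, the optimal auction of \citet{myerson} sells to the highest-valued buyer, but only if her virtual value is non-negative. Its welfare can therefore fall short of the maximum welfare $\W^*$, and the buyers may be left with no surplus at all.

\paragraph{Information Intermediary.}
In the model of \citet*{abmw}, a third party tries to recover this loss for the buyers. It commits to a signaling scheme, observes the values, and announces a public signal. The seller then optimizes her auction for the posterior. She is free to disregard the signal, so her revenue never drops below the optimal revenue $\R(\D)$ for the prior $\D$. Consumer surplus is thus at most $\opt=\W^*-\R(\D)$, which leads to the question:
\begin{quote}
\it How much of $\opt$ can the intermediary deliver to the buyers?
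\end{quote}
For one buyer, \citet*{bbm} showed that it can deliver all of it. For two non-identical buyers, \citet{abmw} showed that about half may be the best possible. Their main theorem (Theorem~1.3 in the arXiv version) is that for i.i.d.\ regular buyers, some scheme computable in polynomial time is an $O(1)$-approximation to $\opt$. The constant in their key inequality is $1900$.

\subsection{Our Results}
As in \citep{abmw}, the prior $\D=\D_1\times\cdots\times\D_n$ is discrete, and $\K$ is the number of distinct values in the supports of the $\D_i$. We prove the main theorem of that paper in the following sharp form.

\begin{theorem}[Proved in Section~\ref{sec:iid}]
\label{thm:main}
Let the $\D_i$'s be identical and regular, and let $\eps\in[0,1]$. There is a signaling scheme $\lift_\eps$, with product posteriors and computation time polynomial in $n$ and $\K$, such that
\[
\cs(\lift_\eps)=(1-\eps)\cdot\opt .
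\]
For $\eps>0$, this holds whichever revenue-maximizing auction the seller runs. For $\eps=0$, it holds if she sells when indifferent and breaks ties toward the higher value.
\end{theorem}

Taking $\eps=1/2$ gives the $O(1)$-approximation with no assumption about ties. The tie-breaking rule needed for $\eps=0$ is one that \citet{abmw} also use, and under it the scheme is exactly optimal.

The method extends to the general setting, where the previous guarantee was a factor of $O(\min(n\log n,\K^2))$ \citep[Theorem~5.1]{abmw}.

\begin{theorem}[Proved in Section~\ref{sec:general}]
\label{thm:general}
Theorem~\ref{thm:main} holds for identical $\D_i$'s even without regularity. For arbitrary $\D_i$'s, with ties broken as in the case $\eps=0$, there is a polynomial-time scheme that is a $(\min(n,\K)+1)$-approximation to $\opt$.
\end{theorem}

\subsection{Intuition and Techniques}
The proof in \citep{abmw} screens out all but the top $t$ buyers and applies the single-buyer scheme to a random one of them. A coupling argument bounds the resulting surplus by order statistics. A core-tail decomposition, with four cases and Chernoff bounds for the core, then shows that some $t$ is good.

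We instead signal about every buyer and let the auction find the highest one. Optimal revenue is the expected largest virtual value, with negative virtual values counted as zero. So raising the negative virtual values to zero gives the seller no extra revenue, but it makes her willing to sell on every profile. If the other virtual values do not move, she is also willing to sell to the highest-valued buyer. Then welfare is $\W^*$, revenue is $\R(\D)$, and the buyers get $\opt$.

It remains to split one buyer's prior into posteriors that all have the desired virtual values. A greedy pass from the highest value to the lowest does this, and its correctness is one inequality (Eq.~\eqref{eq:capacity}).

\subsection{Related Work}
The model is an instance of Bayesian persuasion \citep{kg}. The closest work is \citep{abmw}, and we know of no other proof of its i.i.d.\ theorem. We use none of its lemmas, but we borrow two of its ideas. One is that a single-buyer signal can make a buyer's virtual values non-negative, so that the item is sold. The other, used only in Section~\ref{sec:general}, is to group the loss from mis-allocation by the identity or the value of the winner and to use that value as a cutoff.

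Our splitting step (Lemma~\ref{lem:split}) belongs to a known family of single-buyer constructions, and we do not claim it as new. The prototype is the decomposition into equal-revenue markets of \citet{bbm}. \citet{kz} generalize these markets to \emph{isoprofit distributions}, for a seller whose cost depends on the buyer's value. Our posteriors are of this kind, with the target virtual value playing the role of the cost. \citet*{bhw} study \emph{uniform segmentations} for a monopolist selling goods of varying quality. There each value has the same virtual value in all segments, and the achievable virtual values are described by a majorization constraint. We prove the finite version we need from scratch. Our contribution is to observe that applying such a split independently to each buyer solves the i.i.d.\ auction problem.

\section{Preliminaries}
\label{sec:prelim}
Values are non-negative, $\vec V=(V_1,\ldots,V_n)$ is drawn from $\D$, and $M=\max_i V_i$. Thus $\W^*=\E[M]$. For a real number or function $g$, we write $g^+=\max(g,0)$.

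Let $\Theta$ be a distribution with support $z_1<\cdots<z_k$ and mass function $f$, and let $S(z)=\sum_{v\ge z}f(v)$. Its \emph{virtual values} are
\begin{equation}
\label{eq:vv}
\varphi_\Theta(z_k)=z_k,\qquad
\varphi_\Theta(z_\ell)=z_\ell-(z_{\ell+1}-z_\ell)\,\frac{S(z_{\ell+1})}{f(z_\ell)}\quad(\ell<k).
\end{equation}
Note that $\varphi^+_\Theta(v)\le v$. We call $\Theta$ \emph{regular} if $\varphi_\Theta$ is non-decreasing.

\subsection{Revenue-Maximizing Auctions}
An auction specifies, for each profile $\vec v$, winning probabilities $a_i(\vec v)\ge0$ with sum at most $1$ and payments of either sign. Given a belief $\S$, the seller maximizes expected revenue subject to ex-post incentive compatibility (IC) and interim individual rationality (IR). We write $\R(\S)$ for this revenue, and $\cs(\S)$ for the expected welfare of her auction minus $\R(\S)$. We recall the standard characterization, together with its proof.

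\begin{lemma}[\citealp{myerson,elkind}]
\label{lem:myerson}
Let $\S$ be a product of regular distributions with virtual values $\varphi_1,\ldots,\varphi_n$. Then $\R(\S)=\E_\S[\max_i\varphi_i^+(V_i)]$, and every optimal auction satisfies
\[
\sum_i a_i(\vec v)\,\varphi_i(v_i)=\max_i\varphi_i^+(v_i)\qquad\text{for all $\vec v$ in the support of $\S$.}
\]
One optimal auction, which is also ex-post IR, sells to the buyer with the highest non-negative virtual value, breaking ties toward the higher value and then the lower index.
\end{lemma}

\begin{proof}
Fix buyer $i$, with support $z_1<\cdots<z_k$. Let $A_\ell$ and $U_\ell$ be her winning probability and expected utility given $V_i=z_\ell$. IR gives $U_1\ge0$, and IC with independence gives $U_{\ell+1}\ge U_\ell+(z_{\ell+1}-z_\ell)A_\ell$. So her expected utility is at least
\[
\sum_{\ell<k}(z_{\ell+1}-z_\ell)\,S(z_{\ell+1})\,A_\ell=\E_\S\big[a_i(\vec V)\,(V_i-\varphi_i(V_i))\big].
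\]
Hence revenue is at most $\E_\S[\sum_i a_i(\vec V)\varphi_i(V_i)]\le\E_\S[\max_i\varphi_i^+(V_i)]$. The stated rule is monotone in each buyer's value. Charging the winner the lowest value in her support at which she still wins makes it ex-post IC and IR, and makes all these inequalities tight.\footnote{If bids outside the support are allowed, round them down to the support, and reject a bid below all of it.} An optimal auction must therefore make the last inequality tight on every profile.
\end{proof}

\subsection{Auctions with an Information Intermediary}
A signaling scheme $\Z$ is a publicly known randomized map from $\vec V$ to a signal $\sigma$. Everyone sees $\sigma$, and the seller runs an optimal auction for the posterior $\S_\sigma$. We set $\R(\Z)=\E_\sigma[\R(\S_\sigma)]$ and $\cs(\Z)=\E_\sigma[\cs(\S_\sigma)]$. The scheme is a \emph{$\tau$-approximation} if $\cs(\Z)\ge\opt/\tau$, where $\opt=\W^*-\R(\D)$.

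\section{Achieving Optimal Consumer Surplus: The i.i.d.\ Case}
\label{sec:iid}
We first show that a signal can raise a single buyer's virtual values to any targets not exceeding the values themselves. We then choose the targets and prove Theorem~\ref{thm:main}.

\subsection{Raising Virtual Values}

\begin{lemma}[Splitting Lemma]
\label{lem:split}
Let $\Theta$ have support $x_1<\cdots<x_\K$, and suppose $\varphi_\Theta(v)\le\psi(v)\le v$ for all $v$ in this support. Then $\Theta$ is a mixture $\sum_j\gamma_j\Theta_j$ of at most $\K$ distributions such that
\[
\varphi_{\Theta_j}(v)=\psi(v)\qquad\text{for every $j$ and every $v$ in the support of $\Theta_j$.}
\]
The mixture can be computed with $O(\K^2)$ arithmetic operations.
\end{lemma}

\begin{proof}
We work with unnormalized distributions, which we call \emph{segments}, and define their virtual values by Eq.~\eqref{eq:vv}. Scaling a segment, or adding a point below its support, does not change the virtual values of its existing points.

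We process $k=\K,\K-1,\ldots,1$, starting with no segments. The invariant is that after step $k$, the segments add up to the restriction of $\Theta$ to $\{x_k,\ldots,x_\K\}$, and each has virtual value $\psi$ on its support.

If $\psi(x_k)=x_k$, which is forced when $k=\K$, we make the whole mass $f(x_k)$ a new one-point segment. Otherwise, let segment $j$ have total mass $s_j$ and lowest point $y_j$. By Eq.~\eqref{eq:vv}, the point $x_k$ gets virtual value $\psi(x_k)$ in this segment if we give it mass
\[
c_j=\frac{(y_j-x_k)\,s_j}{x_k-\psi(x_k)} .
\]
Call $c_j$ the \emph{capacity} of the segment. Since $y_j\ge x_{k+1}$, $\sum_j s_j=S(x_{k+1})$, and $\psi\ge\varphi_\Theta$, we have
\begin{equation}
\label{eq:capacity}
\sum_j c_j\;\ge\;\frac{(x_{k+1}-x_k)\,S(x_{k+1})}{x_k-\varphi_\Theta(x_k)}\;=\;f(x_k).
\end{equation}
So we can fill the segments to capacity, one at a time, until the mass $f(x_k)$ runs out. If the last one would get only a fraction $\alpha\in(0,1)$ of its capacity, we replace it by two copies scaled by $\alpha$ and $1-\alpha$, and fill the first copy. Every segment now receives either its full capacity or nothing, so the invariant is preserved.

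Each step adds at most one segment and takes $O(\K)$ operations.\footnote{For rational input, the numbers also have polynomial bit length. Up to scale, a segment is determined by $\psi$ and its support. The segments are always linearly independent, since a step that adds one also adds the point mass at $x_k$ to their span. So the scales are the unique solution of a linear system with entries of polynomial size.} At the end, normalizing the segments gives the $\Theta_j$, and their masses are the $\gamma_j$.
\end{proof}

\subsection{The Signaling Scheme and Proof of Theorem~\ref{thm:main}}
Let every $\D_i$ be the regular distribution $\Theta$, and write $\varphi=\varphi_\Theta$. Our target is
\[
\psi(v)=(1-\eps)\,\varphi^+(v)+\eps\,v .
\]
It satisfies $\varphi(v)\le\psi(v)\le v$, and it is non-negative and non-decreasing. The scheme is Algorithm~\ref{alg:lift}, which takes $O(\K^2+n\K)$ operations.

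\begin{algorithm}[htbp]
\DontPrintSemicolon
Write $\Theta=\sum_j\gamma_j\Theta_j$ by applying Lemma~\ref{lem:split} with target $\psi$.\;
Independently for each buyer $i$, set $\sigma_i=j$ with probability $\gamma_j f_{\Theta_j}(v_i)/f_\Theta(v_i)$.\;
\Return $\sigma=(\sigma_1,\ldots,\sigma_n)$\;
\caption{$\lift_\eps(\vec v,\Theta)$}
\label{alg:lift}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pairs $(V_i,\sigma_i)$ are independent across buyers, so the posterior given $\sigma$ is $\Theta_{\sigma_1}\times\cdots\times\Theta_{\sigma_n}$. Under it, every buyer has the same non-negative, non-decreasing virtual value function $\psi$.

By Lemma~\ref{lem:myerson}, the seller's revenue is $\E[\psi(M)\mid\sigma]$, and the optimal auction described there always sells to a highest-valued buyer. If $\eps>0$, then $\psi$ is strictly increasing and is positive at positive values, so \emph{every} optimal auction sells to a highest-valued buyer whenever $M>0$. In both cases, the welfare is $\E[M\mid\sigma]$.

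Lemma~\ref{lem:myerson} applied to the prior gives $\R(\D)=\E[\varphi^+(M)]$. Averaging over $\sigma$, we conclude that
\[
\cs(\lift_\eps)=\E[M-\psi(M)]=(1-\eps)\,\E[M-\varphi^+(M)]=(1-\eps)\cdot\opt. \qedhere
\]
\end{proof}

\begin{example}
Take two buyers with values uniform on $\{1,2,3\}$. Then $\varphi=(-1,1,3)$, $\R(\D)=2$, and $\W^*=\frac{22}{9}$, so $\opt=\frac49$. For $\eps=0$, the target is $\psi=(0,1,3)$. Processing the values $3$ and $2$ produces the single segment $\langle0,\frac13,\frac13\rangle$. Its capacity for the value $1$ is $\frac23$, twice the available mass, so we halve it and fill one copy:
\[
\Theta=\tfrac23\,\langle\tfrac12,\tfrac14,\tfrac14\rangle+\tfrac13\,\langle0,\tfrac12,\tfrac12\rangle .
\]
The item now always goes to a highest-valued buyer, the revenue is still $2$, and the buyers get $\frac49$.
\end{example}

\section{Approximating Consumer Surplus: The General Case}
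\label{sec:general}
This section proves Theorem~\ref{thm:general}. It is not needed for Theorem~\ref{thm:main}.

\subsection{Irregular Distributions}
Let $\Theta$ have support $x_1<\cdots<x_\K$, and put $S(x_{\K+1})=0$. Let $\rho$ be the upper concave envelope of the origin and the points $(S(x_k),\,x_kS(x_k))$. The \emph{ironed virtual value} $\bar\varphi(x_k)$ is the slope of $\rho$ on $[S(x_{k+1}),S(x_k)]$, and it is non-decreasing in $k$. We use the published fact that
\begin{equation}
\label{eq:ironed}
\R(\D)=\E\big[\max_i\bar\varphi_i^+(V_i)\big]
\end{equation}
for every finitely supported product prior $\D$ \citep{myerson,elkind}. We also have
\begin{equation}
\label{eq:major}
\sum_{v\ge x_k}f(v)\,\bar\varphi(v)\ge x_kS(x_k)\qquad\text{and}\qquad\bar\varphi(x_k)\le x_k .
\end{equation}
The first holds because the sum equals $\rho(S(x_k))$. For the second, the linear piece of $\rho$ with slope $\bar\varphi(x_k)$ ends at a point $(S(x_\ell),x_\ell S(x_\ell))$ with $\ell\le k$. By concavity and $\rho(0)=0$, its slope is at most $x_\ell\le x_k$.

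\begin{lemma}
\label{lem:split2}
The conclusion of Lemma~\ref{lem:split} also holds if $\bar\varphi(v)\le\psi(v)\le v$ for all $v$ in the support.
\end{lemma}

\begin{proof}
Eq.~\eqref{eq:major} forces $\psi(x_\K)=x_\K$, so only the bound $\sum_jc_j\ge f(x_k)$ needs a new proof. Eq.~\eqref{eq:vv} can be rewritten as $f(z_\ell)\varphi(z_\ell)=z_\ell S(z_\ell)-z_{\ell+1}S(z_{\ell+1})$. Telescoping this within segment $j$, whose mass function we call $\mu_j$, gives $y_js_j=\sum_v\mu_j(v)\psi(v)$. Hence
\[
(x_k-\psi(x_k))\sum_jc_j=\sum_{v>x_k}f(v)\,(\psi(v)-x_k)\;\ge\;f(x_k)\,(x_k-\psi(x_k)),
\]
where the inequality follows from Eq.~\eqref{eq:major} and $\psi\ge\bar\varphi$.
\end{proof}

For identical buyers, the proof of Theorem~\ref{thm:main} now applies with $\bar\varphi$ in place of $\varphi$. The posteriors are still regular, and Eq.~\eqref{eq:ironed} supplies $\R(\D)$. This proves the first part of Theorem~\ref{thm:general}.

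\subsection{Non-identical Distributions}
Let $g_i=\bar\varphi_i^+$, and let $w$ be the buyer who maximizes $g_i(V_i)$, with ties broken as in Lemma~\ref{lem:myerson}. By Eq.~\eqref{eq:ironed},
\begin{equation}
\label{eq:decomp}
\opt=\E[V_w-g_w(V_w)]+\E[M-V_w].
\end{equation}

For $c\ge0$, the scheme $\flr_c$ signals about each buyer $i$ independently, using Lemma~\ref{lem:split2} with the non-negative, non-decreasing target
\[
\psi_i(v)=\max\big(g_i(v),\,\min(v,c)\big).
\]
The scheme $\reveal_i$ announces $V_i$ and applies $\flr_c$ with $c=V_i$ to the other buyers. Buyer $i$ then has virtual value $V_i$, which agrees with the formula for $\psi_i$. Both schemes have product posteriors. By Lemma~\ref{lem:myerson}, their consumer surplus is the expectation of the winner's value minus her target, and this difference is never negative.

Under $\flr_0$ the winner is $w$, so $\cs(\flr_0)$ is the first term of Eq.~\eqref{eq:decomp}. For the second term, consider a profile on which $c=V_w$. Then $g_i(V_i)\le g_w(V_w)\le c$ for all $i$, so no target exceeds $c$. A highest-valued buyer has target exactly $c$. Such a buyer therefore wins, and the difference is $M-V_w$. It follows that
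\[
\cs(\flr_c)\ge\E\big[(M-V_w)\,\mathbf{1}\{V_w=c\}\big],\qquad
\cs(\reveal_i)\ge\E\big[(M-V_w)\,\mathbf{1}\{w=i\}\big].
\]
So the surpluses of $\flr_0$ and the $\K$ schemes $\flr_c$, with $c$ ranging over the possible values, add up to at least $\opt$. The same is true of $\flr_0$ and the $n$ schemes $\reveal_i$. The intermediary picks a scheme uniformly at random from the shorter of these two lists, announces its choice, and runs it. This takes polynomial time and yields at least $\opt/(\min(n,\K)+1)$, completing the proof of Theorem~\ref{thm:general}. \qed

\section{Conclusion and Open Questions}
With i.i.d.\ buyers, the intermediary can do as well as with a single buyer: the auction becomes efficient and the seller gains nothing. The argument needs symmetry only to ensure that ranking buyers by target agrees with ranking them by value. For non-identical buyers, a gap remains between the lower bound of $2$ in \citep{abmw} and our upper bound of $\min(n,\K)+1$. We do not know whether a constant factor is achievable there.

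\end{document}
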